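# Local minimax rates for every vertex in the generalized random dot product graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimax rates for latent position estimation describe the hardest network in a class. We determine how accurately a given vertex of a given network can be located, in each direction of the latent space. To a generalized random dot product graph we attach one convex body per vertex, defined by a fixed-point equation. A single estimator confines the error at every vertex to a constant multiple of its body, and a matching local lower bound holds even for estimators that know all the other latent positions. The constants are absolute. Degrees may be severely heterogeneous, edge probabilities may vanish, and the dimension and condition number $\kappa$ may grow. For bounded coherence, an average degree of order $\kappa^2\log n$ suffices. The local rate can be polynomially faster than that of the adjacency spectral embedding, and polynomially slower than the one-vertex likelihood suggests. The latter gap is unavoidable: for well-conditioned graphs with degrees of order $n\rho$, the minimax squared Hellinger error at the worst vertex is $(n\rho)^{1/4}$, up to logarithmic factors.

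## 1 Introduction

An embedding assigns a point to each vertex of a network, and later analyses treat these points as data. Much of the theory for this practice concerns the random dot product graph (RDPG; see Athreya et al., 2018) and its generalization (GRDPG; Rubin-Delanchy et al., 2022). In these models, edge probabilities are possibly indefinite inner products of unobserved latent positions. Stochastic block models and their degree-corrected and mixed membership versions are special cases.

The usual estimator is the adjacency spectral embedding (ASE; Sussman et al., 2012), whose two-to-infinity error was bounded by Lyzinski et al. (2014) and Rubin-Delanchy et al. (2022). Yan and Levin (2023) proved a minimax lower bound of order $\sqrt{\kappa\log n/n}$, where $\kappa$ is the condition number, provided the smallest signal eigenvalue exceeds $\log n$. They concluded that the ASE is nearly optimal for bounded $\kappa$. Liu et al. (2026) give sharper bounds for the ASE under heterogeneous variances. Ke and Wang (2022) give optimal rates for mixed membership estimation under severe degree heterogeneity.

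A worst-case rate does not say what is achievable for the network at hand, and no single degree normalization is preferable on all networks (Park and Hao, 2026). The closest answers are due to Xie and Xu (2023) and Xie (2021). They show that a one-step refinement of the ASE attains the Fisher information bound of an *oracle* that knows every latent position but one. These results require all edge probabilities to be of the same order, so the gain over the ASE is a constant factor. They exclude severe degree heterogeneity and groups of vertices that rarely or never connect.

In this paper we find the local minimax rate without that restriction, for every vertex and every direction (Theorems 1 and 2). When edge probabilities are small, the accuracy attainable at one vertex depends on the accuracy attainable at the others. The rate therefore solves a fixed-point equation, which reduces to the Fisher information bound in regular cases. Three consequences follow.

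- The ASE can be suboptimal in two-to-infinity norm by a factor $\sqrt{\kappa/\log n}$.
- Small membership weights can be estimated at rate $\log n/(n\rho)$, the square of the usual rate.
- In well-conditioned graphs, the oracle's accuracy is attainable at most vertices, but in general not at all of them (Theorem 3).

Several ingredients are borrowed. The link between Hellinger distance and optimal linear estimators over convex sets is due to Donoho and Liu (1991) and Juditsky and Nemirovski (2009). Our contraction argument uses the metric of Thompson (1963) and resembles the Lewis weight iteration of Cohen and Peng (2015). We also use degree regularization (Qin and Rohe, 2013), clipping and sample splitting (Jain et al., 2013), and instrumental variables for noisy regressors (Fuller, 1987).

**Notation.** The letters $C,c$ denote positive absolute constants that may change between occurrences, and $\lesssim$, $\asymp$, $O(\cdot)$ hide such constants. In examples they may also depend on quantities declared to be bounded. We write $\|\cdot\|$ for the spectral norm and $a_\pm=\max(\pm a,0)$. A *body* is a compact, convex, origin-symmetric set with nonempty interior. For $d=p+q$ we put $\langle x,y\rangle=x^TI_{p,q}y$, and $\mathbb O_{p,q}$ is the group preserving this form.

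## 2 Low-rank Models and Their Resolution

**Definition 1 (GRDPG).** Let $X$ have rows $x_1,\dots,x_n$ spanning $\mathbb R^d$, with $P_{ij}=\langle x_i,x_j\rangle\in[0,1]$. A GRDPG with latent positions $X$ is a symmetric adjacency matrix $A$ with zero diagonal and independent entries $A_{ij}\sim\operatorname{Bern}(P_{ij})$, $i<j$.

The positions are identifiable only up to $\mathbb O_{p,q}$. Every object defined below transforms with them.

Fix a confidence parameter $t$ and a regularization level $\tau$, and set
$$\bar D=\frac1n\sum_{i,j}P_{ij},\qquad D_i=\tau+\sum_jP_{ij},\qquad T^2=\sum_iD_i .$$
With $D=\operatorname{diag}(D_i)$, take the eigendecomposition $D^{-1/2}PD^{-1/2}=UMU^T$, where $M$ is $d\times d$ and $\|M\|\le1$. Let the *condition number* $\kappa$ and the *coherence* $\nu\geq1$ be any numbers such that, for all $i$,
$$\|M^{-1}\|\le\kappa,\qquad \|U_i\|_2\le\nu\sqrt{D_i}/T,\qquad D_i\le\nu T .$$

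**Assumption 1.** For a sufficiently large absolute constant $C_0$,
$$d+\log n\le t\le\sqrt n,\qquad C_0\,\nu^{14}\kappa^2t\le\tau\le\bar D/C_0 .$$

No lower bound is placed on any individual degree or edge probability. For bounded $\nu$ and $t\asymp\log n$, the assumption asks for $\bar D\gtrsim\kappa^2\log n$. The power of $\kappa$ is that of the Kesten–Stigum threshold: in the sparse symmetric two-block model, no estimate correlates with the labels when $\bar D<\kappa^2$, with $\kappa$ computed at $\tau=0$ (Mossel et al., 2015). We have not optimized the power of $\nu$.

For $a\in\mathbb R$ and $v\ge0$ define
$$\psi(a,v)=\frac{a^2}{|a|+v},\qquad\psi(0,0)=0 .$$
For probabilities bounded away from one, this is of the order of the squared Hellinger distance between $\operatorname{Bern}(v)$ and $\operatorname{Bern}(v+a)$. Moving $x_i$ alone by $z$ thus has the *oracle cost*
$$\mathcal H_i(z)=\sum_j\psi(\langle z,x_j\rangle,P_{ij}).$$
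Up to constants, $\{z:\mathcal H_i(z)\le t\}$ is the set of displacements that the oracle cannot detect with error probability $e^{-t}$.

A small $P_{ij}$ is very informative, but only to someone who knows that it is small. We therefore replace $P$ by any matrix that cannot be excluded given the uncertainty in the positions. Put
$$\mathcal L(\Delta)_{ij}=\langle\Delta_i,x_j\rangle+\langle x_i,\Delta_j\rangle,\qquad F_{ij}=\tau(D_i+D_j)/T^2 .$$
Here $\mathcal L(\Delta)$ is the first-order change in $P$ when each $x_j$ moves by $\Delta_j$. The floor $F$, of order $\tau/n$ for comparable degrees, absorbs second-order changes.

**Definition 2.** For a tuple $K=(K_1,\dots,K_n)$ of bodies in $\mathbb R^d$, let $\mathcal V(K)$ consist of the symmetric, entrywise nonnegative matrices $V$ such that
$$\sum_{i,j}\big(V_{ij}-P_{ij}-F_{ij}-\mathcal L(\Delta)_{ij}\big)_+\le t\quad\text{for some }\Delta\in K_1\times\dots\times K_n. \tag{1}$$
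We call the summands in (1) the *slack* $e_{ij}$. Define
$$\Phi(K)_i=\Big\{z:\ \sum_j\psi(\langle z,x_j\rangle,V_{ij})\le t\ \text{ for some }V\in\mathcal V(K)\Big\}.$$

**Lemma 1.** *The equation $K=\Phi(K)$ has exactly one solution among tuples of bodies. If a tuple of bodies $K'$ satisfies $\Phi(K')\subseteq\lambda K'$ with $\lambda\ge1$, then $K\subseteq\lambda^2K'$.*

The proof is in Appendix A. From now on $K$ denotes this solution. We call $K_i$ the *resolution body* of vertex $i$, and
$$w_i(u)=\max_{z\in K_i}\langle z,u\rangle$$
its width in direction $u$. Since $P\in\mathcal V(K)$, we always have $\{\mathcal H_i\le t\}\subseteq K_i$.

A local minimax statement needs a neighborhood. Let $m=2\tau\sum_kx_k/(n\bar D)$. Adding $m$ to every position raises $P$ by between $2F$ and $4F$.

**Definition 3.** The neighborhood $\mathcal N(X)$ consists of the pairs $(Y,\bar P)$, with $\bar P\in[0,1]^{n\times n}$ symmetric, such that
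$$y_j\in x_j+K_j+[0,1]\,m\ \text{ for all }j,\qquad\sum_{i,j}\big|\bar P_{ij}-\langle y_i,y_j\rangle\big|\le t .$$
Under $(Y,\bar P)$, the edges are independent with probabilities $\bar P_{ij}$.

This set contains $(X,P)$. Its members may depart from an exact GRDPG by $t$ expected edges in the whole graph.

## 3 Main Results

**Theorem 1.** *There is a randomized estimator $\hat X$, using only $A$ and $(d,t,\tau,\nu)$, with the following property. Let $X$ satisfy Assumption 1, and let $A$ be drawn from any $(Y,\bar P)\in\mathcal N(X)$. With probability at least $1-e^{-t}$, there is $Q\in\mathbb O_{p,q}$ such that*
$$Q\hat x_i-y_i\in CK_i\qquad\text{for all }i. \tag{2}$$
*Moreover, (2) remains true with $Q$ replaced by a matrix $Q_i$ that depends only on $A$, the randomization and $(y_j)_{j\ne i}$.*

*Proof.* The estimator is described in Section 4. It maintains a convex confidence region for each vertex, and each of its rounds applies an empirical version of $\Phi$ to fresh data. Since $\Phi$ is a contraction, about $\log\log n$ rounds suffice. The details are in Appendix B. ∎

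**Theorem 2.** *Let $X$ satisfy Assumption 1, with $P_{ij}+5F_{ij}\le1/2$ for all $i,j$. Fix a vertex $i$, a vector $z\in K_i$ and $0<\varepsilon\le1/30$. Then $\mathcal N(X)$ contains two models whose positions differ only at vertex $i$, by $\varepsilon z$, such that every test between them has error probabilities summing to at least $\frac12e^{-56\varepsilon t}$.*

*Both models are exact GRDPGs if $z\in K_i$ is witnessed by a matrix $V$ with zero slack and $\langle z,x_j\rangle\ge-V_{ij}$ for all $j$.*

The proof is in Appendix C. To compare the theorems, consider estimators of $\langle y_i,u\rangle$ that are given $A$, $X$ and $(y_j)_{j\ne i}$. Let $\mathcal R_i(u)$ be the smallest error that such an estimator can guarantee with probability $1-e^{-t}$ throughout $\mathcal N(X)$. Taking $\varepsilon=1/200$ in Theorem 2 gives
$$\frac{w_i(u)}{400}\le\mathcal R_i(u)\le C\,w_i(u)\qquad\text{for every vertex }i\text{ and direction }u. \tag{3}$$
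The upper bound is attained, for all $i$ and $u$ at once, by $\langle Q_i\hat x_i,u\rangle$. This estimator does not know $X$, and it uses the other positions only to fix coordinates.

### 3.1 Illustrative Examples and Applications

Proofs for this subsection are in Appendix D. We start with the regular case, in which every edge probability can be estimated to within its own size.

**Corollary 1.** *Suppose that $F\le P$ entrywise, and let $E_i=\{z:\sum_j\langle z,x_j\rangle^2/P_{ij}\le t\}$. If $|\langle z,x_j\rangle|\le P_{ij}$ for all $i,j$ and $z\in E_i$, then $E_i\subseteq K_i\subseteq225E_i$.*

For $P\le1/2$, the quadratic form defining $E_i$ is within a factor two of the oracle's Fisher information. Hence $\hat X$ attains the Fisher information rate in every direction, with a constant that does not depend on $d$, $\kappa$ or the spread of the edge probabilities.

In the rest of this subsection, $\nu$ is bounded, $t\asymp\log n$, $\tau\asymp\kappa^2t$, and $D_i\asymp n\rho$ for all $i$. In the spectral coordinates used by Yan and Levin (2023), every $z\in K_i$ then satisfies
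$$\|z\|_2\lesssim\sqrt{\kappa\log n/n}, \tag{4}$$
which is the order of their lower bound. The local rate can be much smaller.

**Example 1 (the ASE is not locally optimal).** Divide the vertices into four equal groups indexed by $(\sigma_i,u_i)\in\{\pm1\}^2$. For $\epsilon\le1/2$ and $\rho\le1/10$, take the RDPG with
$$x_i=\sqrt\rho\,\big(\sqrt{1+\epsilon},\ \sigma_i,\ \sqrt\epsilon\,u_i\big),\qquad P_{ij}=\rho\big[(1+\sigma_i\sigma_j)+\epsilon(1+u_iu_j)\big].$$
This describes two well-separated communities and a weak attribute that cuts across them. Here $\kappa\asymp1/\epsilon$. If $n\rho\ge C\kappa^3\log n$, then with probability tending to one,
$$\min_{W\in\mathbb O_{3,0}}\|\hat XW-X\|_{2,\infty}\lesssim\sqrt{\frac{\log n}n},\qquad\min_{W\in\mathbb O_{3,0}}\|\hat X_{\rm ASE}W-X\|_{2,\infty}\gtrsim\sqrt{\frac\kappa n}.$$

For the next two examples put $\zeta=t/(n\rho)$.

**Example 2 (mixed membership).** Let $x_i=\sqrt\rho\,\pi_i$ in an RDPG of bounded dimension, where the $\pi_i$ are probability vectors. Suppose that each coordinate vector equals $\pi_i$ for a constant fraction of the vertices. Then
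$$w_i(e_k)\asymp\sqrt\rho\,\big(\sqrt{\pi_{ik}\zeta}+\zeta\big).$$
Up to the common rotation, each weight is estimated as well as a binomial proportion from $n\rho$ trials.

**Example 3 (a nonstandard exponent).** In an RDPG with $d=2$, let $x_1=\sqrt\rho\,e_1$. Place half of the other vertices at $\sqrt\rho\,e_2$ and half at $\sqrt\rho\,(e_1+e_2)$. Then
$$w_1(e_2)\asymp\sqrt\rho\,\zeta^{3/4}.$$
This lies strictly between the worst-case rate $\sqrt\rho\,\zeta^{1/2}$ and the oracle width $\sqrt\rho\,\zeta$.

### 3.2 Edge Probability Estimation

The same bodies govern link prediction, where no alignment is needed.

**Corollary 2.** *Put $\sigma_{ij}=w_i(x_j)+w_j(x_i)$. On the event of Theorem 1, for all $i\ne j$,*
$$|\langle\hat x_i,\hat x_j\rangle-\langle y_i,y_j\rangle|\le C\sigma_{ij}+F_{ij}.$$
*Under the conditions of Theorem 2, no estimator of $\langle y_i,y_j\rangle$ has error below $c\,\sigma_{ij}-F_{ij}$ with probability $1-e^{-t}$ throughout $\mathcal N(X)$.*

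*Proof.* Apply the expansion in Lemma 4(i) to (2), and to the two models of Theorem 2 at vertex $i$ or at vertex $j$. ∎

### 3.3 Comparison with the Oracle

Example 3 leaves open whether some other estimator could achieve oracle cost $O(t)$ at every vertex of every network. None can, although $\hat X$ does so at most vertices. Let $H_i=\max_{z\in K_i}\mathcal H_i(z)$. When $A$ is drawn from $X$, Theorem 1 gives $\mathcal H_i(Q\hat x_i-x_i)\le CH_i$.

**Theorem 3.**

*(a) Under Assumption 1, $\frac1n\sum_iH_i^2\le Ct\tau$.*

*(b) If also $\kappa,\nu$ are bounded, $\tau\asymp t$ and $D_i\asymp n\rho$, then $\max_iH_i\lesssim t^{3/4}(n\rho)^{1/4}$.*

*(c) Let $\rho\le c$ and $n\rho\ge C\log n$. For every estimator $\hat X$, there is an exact GRDPG of signature $(2,2)$, with $\kappa,\nu\le C$ and $D_i\asymp n\rho$, under which*
$$\mathbb P\Big(\inf_{Q\in\mathbb O_{2,2}}\max_i\mathcal H_i(Q\hat x_i-x_i)\ge c\,(n\rho)^{1/4}\Big)\ge c .$$

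The proof is in Appendix E. When $\tau\asymp t$, part (a) and convexity show that $K_i\subseteq C\varepsilon^{-1/2}\{\mathcal H_i\le t\}$ for all but $\varepsilon n$ vertices. Parts (b) and (c) determine the minimax cost at the worst vertex up to a factor $(\log n)^{3/4}$.

## 4 The Estimator

Below, $C_1,\dots,C_4$ are large absolute constants. If any step is undefined, the output is zero.

**Step 0 (splitting).** Assign the vertices independently and uniformly to blocks $B_a$, $a\in\mathbb Z_5$. Let $L=\lceil\log_2\log n\rceil$. Independently, give each pair of vertices the label $\ell\in\{1,\dots,L\}$ with probability $2^{-\ell}$, and no label otherwise. Steps 1, 2 and 3 use the disjoint sets of pairs in $B_a\times B_a$, $B_a\times B_{a+1}$ and $B_a\times B_{a+2}$, respectively.

**Step 1 (test vectors).** For $k\in B_a$ let $\hat D_k=\tau+\sum_{j\in B_a}A_{kj}$, and put $\hat T^2=\sum_{k=1}^n\hat D_k$. In each block, let $\hat U$ hold the eigenvectors of the $d$ eigenvalues of largest modulus of $(A_{kj}/(\hat D_k\hat D_j)^{1/2})_{k,j\in B_a}$. Let $g_k$ be the projection of $\hat U_k/\hat D_k^{1/2}$ onto the centered ball of radius $C_1\nu/\hat T$.

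**Step 2 (pilot).** Let $\Gamma_a=\sum_{k\in B_a,\,j\in B_{a+1}}A_{kj}g_kg_j^T$. Align the blocks by setting
$$J_0=I,\qquad J_{a+2}=J_a\Gamma_a\Gamma_{a+1}^{-T}\quad(a=0,2,4,1).$$
Let $\Gamma$ be the symmetric part of $J_1\Gamma_0^T$, and write $[x,y]=x^T\Gamma^{-1}y$. For $i\in B_a$ put
$$\tilde x_i=J_{a+1}\sum_{k\in B_{a+1}}A_{ik}g_k,\qquad\tilde P_{ij}=[\tilde x_i,\tilde x_j],\qquad\hat F_{ij}=C_2\tau(\hat D_i+\hat D_j)/\hat T^2 .$$
Initialize $\mathcal C_i$ as the ball about $\tilde x_i$ of radius $C_3\nu(t\hat D_i)^{1/2}/\hat T$.

**Step 3 (refinement).** Run the following round for $\ell=L,L-1,\dots,1$. Put $\pi=2^{-\ell}$. For $k\in B_a$, let $\chi_{kj}$ indicate that $j\in B_{a+2}$ and that $\{k,j\}$ has label $\ell$.

1. Let $\hat{\mathcal V}$ consist of the symmetric nonnegative $V$ such that, for some points $v_j\in\mathcal C_j$,
$$\sum_{i,j}\big(V_{ij}-[v_i,\tilde x_j]-[\tilde x_i,v_j]+\tilde P_{ij}-\hat F_{ij}\big)_+\le t .$$
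Define
$$\hat S_i(\omega)=\max\Big\{\max_{V\in\hat{\mathcal V}}\Big(t\sum_j\omega_j^2V_{ij}\Big)^{1/2},\ t\|\omega\|_\infty\Big\}. \tag{5}$$
2. Let $N_i(u)$ be the minimum of $\hat S_i(\omega)$ over all $\omega$ supported on $\{j:\chi_{ij}=1\}$ with $\sum_j\omega_j\tilde x_j=u$. Choose a $\frac12$-net of the unit sphere of the norm $N_i$, with at most $9^d$ points.
3. For $j\in B_{a+2}$ form the fresh estimate
$$\check x_j=J_a\sum_{k\in B_a}g_k\Big(\tilde P_{kj}+\frac{\chi_{kj}}\pi\big(A_{kj}-\tilde P_{kj}\big)\Big).$$
4. For each $i$ and each $u$ in its net, with minimizer $\omega$, compute
$$Z=\sum_j\omega_j\big(A_{ij}-[\tilde x_i,\check x_j]\big)$$
and intersect $\mathcal C_i$ with the slab $\{x:|[x-\tilde x_i,u]-Z|\le C_4/\pi\}$.

**Step 4 (output).** Return any points $\hat x_i\in\mathcal C_i$, in a basis in which $[\cdot,\cdot]$ has matrix $I_{p,q}$.

The fresh estimates $\check x_j$ are essential. Their errors are nearly centered given $\omega$, so they cancel in $Z$. For fixed $d$, the procedure needs five eigendecompositions in Step 1 and polynomially many convex programs of polynomial size. The nets can be chosen greedily from a grid of $n^{O(d)}$ directions.

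## 5 Discussion

The resolution bodies describe the local difficulty of latent position estimation, and one estimator adapts to all of them. They recover the worst-case rate (4), the Fisher information rate, and faster rates where edge probabilities vanish.

The results have limits. The bounds in (3) match up to constants, at polynomially small error probabilities or below. Like any local minimax bound, (3) permits better performance on special subfamilies of the neighborhood. In full generality the lower bound uses the $t$ edges of misspecification allowed by Definition 3, although exact GRDPGs suffice in Corollary 1 and in Examples 2 and 3. Since $\nu^2\ge d$, the dimension can grow only as a small power of the average degree. Sharp constants, the right dependence on $\nu$, and a practical implementation remain open.

## Appendix A. Proof of Lemma 1 and Technical Lemmas

**Lemma 2.** *Let $v,b\ge0$ and $\lambda\ge1$.*

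*(i) $\psi$ is continuous, convex and positively homogeneous, hence subadditive. It increases in $|a|$ and decreases in $v$. Also $|a|-v\le\psi(a,v)\le\min(|a|,a^2/v)$ and $\psi(\sum_{l\le k}a_l,v)\le k\sum_l\psi(a_l,v)$.*

*(ii) $\psi(a/\sqrt\lambda,v/\lambda)\le\psi(a,v)$.*

*(iii) $\psi(a,v)\le2\psi(a,v+b)+\min\{b,\ 2\sqrt{\psi(a,v+b)\psi(b,v)}\}$.*

*(iv) If $\sum_j\psi(\alpha_j,v_j)\le t$, then $\sum_j|\omega_j\alpha_j|\le(t\sum_j\omega_j^2v_j)^{1/2}+t\|\omega\|_\infty$.*

*Proof.* On $a\ge0$ the function $a^2/(a+v)$ is convex and increasing in $a$, so $\psi$ is convex. The rest of (i) and (ii) are direct.

For (iii), the first term suffices when $b\le|a|+v$. Otherwise $\psi(a,v)\le|a|\le b$, and also $a^2\le2b\,\psi(a,v+b)$ and $b\le2\psi(b,v)$.

For (iv), call the sum $I$. Cauchy–Schwarz gives $I^2\le t\sum_j\omega_j^2v_j+t\|\omega\|_\infty I$, and the bound follows. ∎

*Proof of Lemma 1.* The set $\mathcal V(K)$ is convex and compact. By Lemma 2(i), and because the $x_j$ span $\mathbb R^d$, each $\Phi(K)_i$ is a body.

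Suppose that $K\subseteq\lambda K'$ with $\lambda\ge1$. Since $P+F\ge0$, every $V\in\mathcal V(K)$ has $V/\lambda\in\mathcal V(K')$. Lemma 2(ii) then gives $\Phi(K)\subseteq\sqrt\lambda\,\Phi(K')$. Thus $\Phi$ contracts by a factor $1/2$ the complete metric
$$\inf\{\log\lambda:K\subseteq\lambda K',\ K'\subseteq\lambda K\},$$
and it has a unique fixed point.

For the last claim, let $\mu\ge1$ be minimal with $K\subseteq\mu K'$. Then $K=\Phi(K)\subseteq\sqrt\mu\,\lambda K'$, so $\mu\le\lambda^2$. ∎

**Coordinates.** We now impose Assumption 1 and put $\eta=C_0^{-1/2}$. No constant $C$ below depends on $C_0$, which is chosen last.

Identify the latent space with $\mathbb R^d$ carrying the form $\langle z,z'\rangle=z^TM^{-1}z'$, with $x_i=\sqrt{D_i}\,MU_i$. This reproduces $P$, so it is an isometric copy of the original configuration. Write $|z|$ for the Euclidean norm in these coordinates, so that $|z|^2=\sum_j\langle z,x_j\rangle^2/D_j$. Set
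$$\theta_i=D_i/T\le\nu,\qquad r_i=\sqrt{tD_i}/T .$$
The definitions give
$$|M^{-1}x_i|\le\nu\theta_i,\qquad|\langle z,z'\rangle|\le\kappa|z||z'|,\qquad|M^{-1}m|\le4\tau/T\le4\theta_i, \tag{6}$$
$$\sum_i\theta_i=T,\quad\sum_ir_i^2=t,\quad r_i\le\theta_i\sqrt{t/\tau},\quad F_{ij}=\frac\tau t(r_i^2+r_j^2),\quad\sum_jF_{ij}\le\eta^2D_i+\tau, \tag{7}$$
$$\kappa\nu^7\sqrt{t/\tau}\le\eta,\qquad\tau\le\sqrt{n\tau}\le\eta T,\qquad d\le\nu^2,\qquad r_i^2\le\nu n^{-1/4}\sqrt{t/\tau}. \tag{8}$$
The last bound in (6) uses $\sum_j|\langle z,x_j\rangle|\le T|z|$ and $n\bar D\ge T^2/2$. The last bound in (8) uses $r_i^2=t\theta_i/T$ and $t\le\sqrt n$.

If $|\Delta_j|\le C\nu r_j$ for all $j$, it follows that
$$\sum_j|\mathcal L(\Delta)_{ij}|\le C\nu^2\sum_j(r_i\theta_j+\theta_ir_j)\le C\eta D_i. \tag{9}$$

**Lemma 3.** *We have $\{|z|\le\sqrt{t\tau}/T\}\subseteq K_i\subseteq\{|z|\le2\nu r_i\}$. Moreover, $\sum_j|\langle z,x_j\rangle|\le2Tr_i$ for $z\in K_i$.*

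*Proof.* The first inclusion follows from $P+F\in\mathcal V(K)$ and $F_{ij}\ge\tau D_j/T^2$.

Let $K'_j=\{|z|\le2\nu r_j\}$. By (7) and (9), each $V\in\mathcal V(K')$ has $\sum_jV_{ij}\le2D_i$. For $z\in\Phi(K')_i$, Lemma 2(iv) gives $\sum_j|\langle z,x_j\rangle|\le\sqrt{2tD_i}+t\le2Tr_i$. Since $|\langle z,x_j\rangle|/D_j\le\nu|z|/T$, we obtain $|z|^2\le2\nu r_i|z|$. Hence $\Phi(K')\subseteq K'$. By Lemma 1, $K\subseteq K'$, and so $K\subseteq\Phi(K')$. ∎

**Lemma 4.** *Let $v_j=x_j+\Delta_j+\gamma_jm$, with $|\Delta_j|\le C\nu r_j$ and $\gamma_j\in[0,1]$.*

*(i) $\langle v_i,v_j\rangle=P_{ij}+\mathcal L(\Delta)_{ij}+\Pi_{ij}+O(\eta F_{ij})$. Here $\Pi_{ij}\in[0,4F_{ij}]$ does not depend on $\Delta$, and $\Pi_{ij}\ge2F_{ij}$ if $\gamma_i=\gamma_j=1$.*

*(ii) $|M^{-1}v_j|\le C\nu\theta_j$ and $\sum_j|M^{-1}(v_j-x_j)|^2/D_j\le C\eta^2$.*

*(iii) For $z\in K_i$ we have $|\langle z,v_j-x_j\rangle|\le\beta_{ij}:=C\kappa\nu^2r_ir_j+8\tau r_i/T$, where*
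$$\beta_{ij}\le C\eta F_{ij},\qquad\sum_j\beta_{ij}^2\le C\eta^2\tau r_i^2,\qquad\beta_{ij}+|\langle z,x_j\rangle|\le C\eta^{1/2}n^{-1/8}.$$

*Proof.* Put $\Pi_{ij}=\langle x_i+\gamma_im,x_j+\gamma_jm\rangle-P_{ij}$. It increases in $\gamma_i$ and $\gamma_j$, and it equals $2\tau(D_i+D_j)/(n\bar D)$ when both are one. The remaining terms in (i) are at most $C\kappa\nu^2r_ir_j+C\nu\tau(r_i+r_j)/T\le C\eta F_{ij}$.

Part (ii) follows from $|M^{-1}(v_j-x_j)|\le C\eta\theta_j+4\tau/T$, together with $\sum_j\theta_j^2/D_j=1$ and $\sum_j\tau^2/(T^2D_j)\le\eta^2$.

For (iii), Lemma 3 gives $|\langle z,m\rangle|\le8\tau r_i/T$ and $|\langle z,x_j\rangle|\le2\nu^3r_i$. The stated bounds then follow from (6)–(8). ∎

## Appendix B. Proof of Theorem 1

We use Bernstein's inequality in the following form (Tropp, 2012). Consider a sum of independent centered scalars, or symmetric matrices of order at most $n$, with terms of norm at most $b$ and total variance of norm at most $v$. The sum has norm at most $C(\sqrt{vt}+bt)$, except with probability $e^{-20t}$. Vectors in $\mathbb R^d$ and $d\times d$ matrices are reduced to scalars by $\frac14$-nets of size $9^d$. We apply the inequality at most $Cn^39^{2d}\le e^{10t}$ times, so all the bounds below hold together with probability at least $1-e^{-t}$.

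Write $P^Y_{ij}=\langle y_i,y_j\rangle$ and $b_j=M^{-1}y_j$. Lemma 4(i), (7) and (9) give $|\tau+\sum_j\bar P_{ij}-D_i|\le C\eta D_i+C\tau$. Together with Lemma 4(ii), this yields
$$\tau+\sum_j\bar P_{ij}\asymp D_i,\qquad|b_j|\le C\nu\theta_j,\qquad\tfrac12I\preceq\sum_jb_jb_j^T/D_j\preceq2I. \tag{10}$$

### B.1 The pilot

**Lemma 5.** *We have $\hat D_i\asymp D_i$ and $|g_k|\le C\nu/T$. All singular values of $G_a=\sum_{k\in B_a}b_kg_k^T$ lie in $[c,C]$.*

*Proof.* The first claim follows from (10), Bernstein's inequality and $\tau\ge C_0t$. It gives $\hat T\asymp T$, and hence the second.

Since $|b_j|^2/D_j\le C\nu^3/T\le C\eta^2/t$, Bernstein's inequality also gives $\sum_{j\in B_a}b_jb_j^T/D_j\succeq cI$. So the matrix $W$ with rows $b_k/\hat D_k^{1/2}$, $k\in B_a$, has singular values of order one. Thus $WMW^T$ has $d$ nonzero eigenvalues, each of modulus at least $c/\kappa$.

The matrix decomposed in Step 1 differs from $WMW^T$ by at most $C\sqrt{t/\tau}$ in norm. Indeed, the off-diagonal part of $D^{-1/2}(A-\bar P)D^{-1/2}$ has Bernstein parameters $b,v\le C/\tau$. The diagonal and the difference $\bar P-P^Y$ contribute at most $2t/\tau$. Replacing $D$ by $\hat D$ costs a constant factor.

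By the Davis–Kahan (1970) theorem, some orthogonal $O$ satisfies
$$\|\hat U-W(W^TW)^{-1/2}O\|_F\le C\sqrt d\,\kappa\sqrt{t/\tau}\le C\eta .$$
Row $k$ of $W(W^TW)^{-1/2}O$, divided by $\hat D_k^{1/2}$, lies in the clipping ball when $C_1$ is large. Projection onto a ball is a contraction. So the displayed bound also holds for the matrix $\bar U$ with rows $\hat D_k^{1/2}g_k$. Finally, $G_a=W^T\bar U=(W^TW)^{1/2}O+O(\eta)$. ∎

Put $\delta=\nu^2t/T$, so that $\kappa\delta\le\eta^2$.

**Lemma 6.** *There is a matrix $Q$, determined by $Y$ and Steps 1–2, with $\|Q^{\pm1}\|\le C$ and $\langle Qx,Qy\rangle=[x,y]$. It satisfies*
$$\|QJ_a\|\le C,\qquad|QJ_aG_a^Ty_j-y_j|\le C\nu^3r_j^2,\qquad|Q\tilde x_i-y_i|\le C\nu r_i .$$

*Proof.* Bernstein's inequality gives $\Gamma_a=G_a^TMG_{a+1}+O(\delta)$. We claim that
$$J_aG_a^TM=G_0^TM+O(\delta). \tag{11}$$
Since $\kappa\delta\le1$, this implies $\|J_a\|\le C$. The claim is trivial for $a=0$.

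Suppose it holds for $a$. Then
$$J_{a+2}\Gamma_{a+1}^T=J_a\Gamma_a=G_0^TMG_{a+1}+O(\delta)=G_0^TG_{a+2}^{-T}\Gamma_{a+1}^T+O(\delta).$$
Multiply on the right by $\Gamma_{a+1}^{-T}G_{a+2}^TM=G_{a+1}^{-1}+O(\kappa\delta)$. This gives (11) for $a+2$.

By (11), $\Gamma=G_0^T(M+E)G_0$ with $E$ symmetric and $\|E\|\le C\delta$. Define $R=(I+EM^{-1})^{1/2}$ by its power series. Then
$$RM=MR^T,\qquad RMR^T=M+E,\qquad R^{\pm1}M=M+O(\delta).$$
So $Q=R^{-1}G_0^{-T}$ carries $[\cdot,\cdot]$ to $\langle\cdot,\cdot\rangle$, and $QJ_aG_a^TM=M+O(\delta)$. Applying this to $b_j$ gives the second bound, because $\delta|b_j|\le C\nu^3r_j^2$.

For $i\in B_a$, Bernstein's inequality gives
$$\Big|\sum_{k\in B_{a+1}}A_{ik}g_k-G_{a+1}^Ty_i\Big|\le\frac{C\nu}T\big(\sqrt{tD_i}+t\big)\le C\nu r_i .$$
Since $\nu^2r_i\le1$ by (8), the third bound follows. ∎

We now identify each estimated point with its image under $Q$, so that $[\cdot,\cdot]=\langle\cdot,\cdot\rangle$. For large $C_2$ and $C_3$ we have $2F\le\hat F\le CF$, and initially
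$$y_i\in\mathcal C_i\subseteq\{x:|x-y_i|\le C\nu r_i\}. \tag{12}$$
Lemma 4 therefore applies to $(\tilde x_j)$ and to any points $v_j\in\mathcal C_j$. For such points,
$$\langle v_i,\tilde x_j\rangle+\langle\tilde x_i,v_j\rangle-\tilde P_{ij}=\langle v_i,v_j\rangle-\langle v_i-\tilde x_i,v_j-\tilde x_j\rangle=\langle v_i,v_j\rangle+O(\eta F_{ij}). \tag{13}$$

### B.2 Coverage

**Lemma 7.** *After every round, $y_i\in\mathcal C_i$ for all $i$.*

*Proof.* Suppose this holds before a round. Condition on the blocks, all labels, and all edges used so far. This fixes the nets and the weights $\omega$, and leaves the edges of the current round independent.

By (13) with $v=y$, we have $\bar P+F\in\hat{\mathcal V}$. A minimizer $\omega$ for a net point $u$ has $\hat S_i(\omega)=1$. Therefore
$$t\sum_j\omega_j^2(\bar P_{ij}+F_{ij})\le1,\qquad t\|\omega\|_\infty\le1,\qquad r_i\sum_j|\omega_j|r_j\le\sqrt{t/\tau}. \tag{14}$$
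The last bound uses $tF_{ij}\ge\tau r_i^2$ and Cauchy–Schwarz.

*Bias of the fresh estimates.* The conditional mean of $\check x_j$ is $QJ_a$ applied to
$$G_a^Ty_j+\sum_{k\in B_a}g_k\Big(\frac{\chi_{kj}}\pi-1\Big)(P^Y-\tilde P)_{kj}+\sum_{k\in B_a}g_k\frac{\chi_{kj}}\pi(\bar P-P^Y)_{kj}.$$
We have $|P^Y-\tilde P|_{kj}\le C\nu^2(\theta_kr_j+\theta_jr_k)$, so $\sum_k(P^Y-\tilde P)_{kj}^2\le C\nu^5Tr_j^2$. The labels are independent of the pilot. Hoeffding's inequality over the labels, at the same confidence as above, thus bounds the middle term by $C\pi^{-1}\nu^{7/2}\sqrt{t/T}\,r_j$. This also dominates the error $C\nu^3r_j^2$ from Lemma 6.

The last term is at most $C\nu\bar e_j/(\pi T)$, where $\bar e_j=\sum_k|\bar P-P^Y|_{kj}$ and $\sum_j\bar e_j\le t$. Using $|M^{-1}\tilde x_i|\le C\nu\theta_i$ and $\theta_i\sqrt{t/T}\le\sqrt\nu\,r_i$, we obtain
$$|\langle\tilde x_i,\mathbb E\check x_j-y_j\rangle|\le\frac C\pi\Big(\nu^5r_ir_j+\frac{\nu^3\bar e_j}T\Big).$$

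*Bias of $Z$.* Since $\sum_j\omega_j\tilde x_j=u$,
$$\mathbb EZ-\langle y_i-\tilde x_i,u\rangle=\sum_j\omega_j\Big(\langle y_i-\tilde x_i,y_j-\tilde x_j\rangle-\langle\tilde x_i,\mathbb E\check x_j-y_j\rangle+\bar P_{ij}-P^Y_{ij}\Big).$$
The first inner product is at most $C\kappa\nu^2r_ir_j$. By (14) and (8), the whole sum is at most $C/\pi$ in modulus.

*Fluctuation.* The variable $Z-\mathbb EZ$ is a linear combination of independent centered edge indicators. The coefficient of $A_{kj}$ in $\langle\tilde x_i,\check x_j\rangle$ is at most $C\nu^2\theta_i/(\pi T)\le1/\pi$. Hence
$$\operatorname{Var}\langle\tilde x_i,\check x_j\rangle\le C\nu^4\theta_i^2\theta_j/(\pi^2T)\le F_{ij}/\pi^2 .$$
Different $j$ involve disjoint edges. By (14), the Bernstein parameters of $Z$ satisfy $v\le C/(\pi^2t)$ and $b\le C/(\pi t)$, so $|Z-\mathbb EZ|\le C/\pi$. For large $C_4$, the point $y_i$ lies in every slab. ∎

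### B.3 Contraction

Define the norm $S_i$ as in (5), with $\mathcal V(K)$ in place of $\hat{\mathcal V}$.

**Lemma 8.** *For every round, every $i$ and every $u$, there is $\omega$ supported on $\{j:\chi_{ij}=1\}$ with $\sum_j\omega_j\tilde x_j=u$ and $S_i(\omega)\le10\,w_i(u)/\pi$.*

*Proof.* Let $\mathcal B$ be the set of $\alpha\in\mathbb R^n$ with $\sum_j\psi(\alpha_j,V_{ij})\le t$ for some $V\in\mathcal V(K)$. It is a body. By the fixed-point equation, $K_i$ is its preimage under $z\mapsto(\langle z,x_j\rangle)_j$.

Fix $u$ with $w_i(u)=1$. The Hahn–Banach theorem gives a deterministic $\omega$ with $\sum_j\omega_jx_j=u$ and $\max_{\alpha\in\mathcal B}\omega^T\alpha=1$. The body $\mathcal B$ contains $t$ times each coordinate vector. For each $V\in\mathcal V(K)$ it also contains the vector $\alpha_j=\omega_jV_{ij}(t/\sum_k\omega_k^2V_{ik})^{1/2}$, whenever this is defined. Hence $S_i(\omega)\le1$. By Lemma 2(iv) and Lemma 4(iii), for $z\in K_i$,
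$$\|\omega\|_\infty\le\frac1t,\qquad\sum_j|\omega_j\langle z,x_j\rangle|\le2,\qquad\sum_j|\omega_j|\beta_{ij}\le C\eta .$$
The last bound uses $\|\omega\|_2\le1/(\sqrt\tau\,r_i)$.

Put $\omega'_j=5\chi_{ij}\omega_j/\pi$, so that $S_i(\omega')\le5/\pi$. Then
$$\Big|\Big\langle z,\sum_j\omega_j'\tilde x_j-u\Big\rangle\Big|\le\Big|\sum_j(\omega'_j-\omega_j)\langle z,x_j\rangle\Big|+\sum_j|\omega_j'|\beta_{ij}.$$
The $\chi_{ij}$, $j\ne i$, are independent with mean $\pi/5$, and $\pi\ge1/(2\log n)$. By Lemma 4(iii), every summand on the right is at most $C\eta^{1/2}/t$, including the one with $j=i$. Both sums therefore have variance at most $C\eta^{1/2}/t$. Bernstein's inequality bounds the right side by $C\eta^{1/4}$.

Apply this for $z$ in a $\frac14$-net of the boundary of $K_i$, and for $u$ in a $\frac14$-net of the unit sphere of $w_i$. Every $u$ with $w_i(u)=1$ is then within $w_i$-distance $1/2$ of some $\sum_j\omega_j'\tilde x_j$ with $S_i(\omega')\le5/\pi$. Repeating this on the remainder and summing the geometric series proves the lemma. ∎

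*Proof of Theorem 1.* Suppose that $\mathcal C_j\subseteq y_j+\lambda K_j$ for all $j$ before round $\ell$, with $\lambda\ge1$. Any $v_j\in\mathcal C_j$ equals $x_j+\Delta_j+\gamma_jm$, with $\Delta_j\in(\lambda+1)K_j$ and $|\Delta_j|\le C\nu r_j$. By (13) and Lemma 4(i), each $V\in\hat{\mathcal V}$ satisfies
$$\sum_{i,j}\big(V-P-\mathcal L(\Delta)-CF\big)_{ij,+}\le t$$
for some such $\Delta$. Hence $V/(C\lambda)\in\mathcal V(K)$, and $\hat S_i\le C\sqrt\lambda\,S_i$. Lemma 8 now gives $N_i(u)\le C\sqrt\lambda\,w_i(u)/\pi$.

After the round, any $x\in\mathcal C_i$ lies in the same slabs as $y_i$, by Lemma 7. By the net property, for all $u$,
$$|\langle x-y_i,u\rangle|\le\frac{4C_4}\pi N_i(u)\le C4^\ell\sqrt\lambda\,w_i(u).$$
So the round replaces $\lambda$ by $C4^\ell\sqrt\lambda$. By (12) and Lemma 3, we may start with $\lambda=n^C$. The final value therefore satisfies
$$\log\lambda\le\sum_{\ell=1}^L2^{1-\ell}\log(C4^\ell)+2^{-L}C\log n\le C .$$
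This proves (2). In the output basis of Step 4, $Q$ belongs to $\mathbb O_{p,q}$.

For the last assertion, let $Q_i$ be the inverse of the map $z\mapsto\sum_{k\in B_0\setminus\{i\}}\langle y_k,z\rangle g_k$. This map differs from $G_0^T$ by at most $C\nu^2\theta_i/T$. With $v=Q\hat x_i$, we have $G_0^{-T}\hat x_i=Rv$ and $|v|\le|M^{-1}v|\le C\nu\theta_i$. Hence
$$|Q_i\hat x_i-v|\le C\delta\nu\theta_i+C\nu^3\theta_i^2/T\le C\nu^5t/T\le\sqrt{t\tau}/T .$$
By Lemma 3, this difference lies in $K_i$. ∎

## Appendix C. Proof of Theorem 2

Let $V\in\mathcal V(K)$ witness $z\in K_i$, with displacement $\Delta$ and slack $e$. Put $y_j=x_j+\Delta_j/2+m$. Let $Y'$ agree with $Y$ except that $y'_i=y_i+\varepsilon z$. Both configurations meet the condition on positions in Definition 3. By Lemma 4, all their inner products are at most $3/4$, and entrywise
$$P^Y\ge P+\tfrac12\mathcal L(\Delta)+\tfrac32F\ge\tfrac12(V-e)+F. \tag{15}$$

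Take $\bar P=(P^Y)_+$ and $\bar P'=(P^{Y'})_+$, and put $\alpha_j=\langle z,y_j\rangle$. Subadditivity and Lemma 4(iii) give
$$\sum_j\psi\big(\alpha_j,\tfrac12V_{ij}+F_{ij}\big)\le2t+\sum_j\beta_{ij}^2/F_{ij}\le3t .$$
By (15) and Lemma 2(iii), $\sum_j\psi(\alpha_j,\bar P_{ij})\le7t$. Convexity then gives
$$\sum_j\psi(\varepsilon\alpha_j,\bar P_{ij})\le7\varepsilon t. \tag{16}$$

*Membership.* By (15), the negative parts of the entries of $P^Y$ sum to at most $t/2$. Passing to $Y'$ increases the negative part of entry $(i,j)$, $j\ne i$, by at most $(\varepsilon|\alpha_j|-\bar P_{ij})_+\le\psi(\varepsilon\alpha_j,\bar P_{ij})$. The diagonal entry changes by at most $\varepsilon$. The total for $Y'$ is thus at most $t/2+15\varepsilon t\le t$, so both models lie in $\mathcal N(X)$.

If $e=0$ and $\langle z,x_j\rangle\ge-V_{ij}$, no entry is negative and both models are exact. This follows from (15), $\beta_{ij}\le C\eta F_{ij}$ and $|\langle z,z\rangle|\le C\eta F_{ii}$.

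*Testing.* For $v,v'\le3/4$, the Hellinger affinity between $\operatorname{Bern}(v)$ and $\operatorname{Bern}(v')$ is $1-x$, where $x\le\min\{3/4,\ 2\psi(v'-v,v)\}$. On this range $1-x\ge e^{-2x}$. By (16), the two graph laws have affinity at least $e^{-28\varepsilon t}$. The error probabilities of any test sum to at least half the squared affinity (Tsybakov, 2009, Lemma 2.3). ∎

## Appendix D. Proofs for Section 3.1

We use Lemma 1 with the following consequence of Lemma 2(iii). If $P_{ij}+F_{ij}+\mathcal L(\Delta)_{ij}\le W_j$ for all $j$ and all $\Delta\in\prod_kK'_k$, then
$$\sum_j\psi(\langle z,x_j\rangle,W_j)\le3t\qquad\text{for }z\in\Phi(K')_i. \tag{17}$$

*Corollary 1.* Clearly $E_i\subseteq\{\mathcal H_i\le t\}\subseteq K_i$. For $K'=E$ we may take $W_j=4P_{ij}$. If $z$ is $\lambda\ge1$ times a boundary point of $E_i$, the left side of (17) is at least $\lambda t/5$. Hence $\Phi(E)\subseteq15E$. ∎

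*Equation (4).* The smallest nonzero singular value of $P$ is at least $cn\rho/\kappa$. By Lemma 3,
$$(n\rho/\kappa)\|z\|_2^2\lesssim\sum_j\langle z,x_j\rangle^2\lesssim n\rho\,r_i^2\lesssim\rho t .\qquad∎$$

*Example 1.* Let each $K'_j$ be the Euclidean ball of radius $\sqrt{t/n}$. Then $F$ and $\mathcal L(\Delta)$ are $O(\rho\epsilon)$. So we may take $W_j=C\rho\epsilon$ when $\sigma_j\ne\sigma_i$, and $W_j=C\rho$ otherwise.

By (17), $|\langle z,x_j\rangle|\lesssim\sqrt{\rho\epsilon t/n}$ on the two groups with $\sigma_j\ne\sigma_i$. These two values differ by $2\sqrt{\rho\epsilon}\,z_3$, so $|z_3|\lesssim\sqrt{t/n}$. All four values are $O(\sqrt{\rho t/n})$, which bounds $z_1$ and $z_2$ in the same way. Thus $\Phi(K')\subseteq CK'$, and the bound for $\hat X$ follows.

For the ASE put $E=A-P$. The following statements hold with probability tending to one. First, $\|E\|\lesssim\sqrt{n\rho}$ (Lei and Rinaldo, 2015, Theorem 5.2). So the third eigenpair $(\hat\lambda,\hat v)$ of $A$ satisfies $\hat\lambda\asymp n\rho\epsilon$ and, up to sign, $\|\hat v-u/\sqrt n\|_2=o(1)$.

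Let $\Pi^\perp$ project onto the orthogonal complement of the columns of $X$. Chebyshev's inequality gives $\|\Pi^\perp Eu\|_2/\sqrt n\gtrsim\sqrt{n\rho}$. Since $\hat\lambda\,\Pi^\perp\hat v=\Pi^\perp E\hat v$,
$$\|\hat X_{\rm ASE}W-X\|_F\ge\hat\lambda^{1/2}\|\Pi^\perp\hat v\|_2\gtrsim\epsilon^{-1/2}.$$
Dividing by $\sqrt n$ gives the claim. ∎

*Example 2.* Let $K'_i$ be the box with half-widths $\sqrt\rho(\sqrt{\pi_{ik}\zeta}+\zeta)$. When $\pi_j=e_k$, we may take $W_j=C\rho(\pi_{ik}+\zeta)$. Then (17) gives $\psi(\sqrt\rho\,z_k,W_j)\lesssim\rho\zeta$, so $\Phi(K')\subseteq CK'$. Conversely, $P_{ij}\ge\rho\pi_{ik}\pi_{jk}$ shows that $\sqrt{\rho\pi_{ik}\zeta}\,e_k$ and $\sqrt\rho\,\zeta e_k$ both have oracle cost at most $t$. ∎

*Example 3.* For the vertices at $\sqrt\rho\,e_2$, the displacement $\Delta_j=\sqrt{t/n}\,e_1$ has oracle cost at most $t$. Take $\Delta_j=0$ elsewhere and $V=P+\mathcal L(\Delta)$. Then $V_{1j}=\rho\sqrt\zeta$ on those vertices, and $V$ witnesses $c\sqrt\rho\,\zeta^{3/4}e_2\in K_1$. Conversely, $\mathcal H_1(z)\gtrsim n\sqrt\rho\,|z_2|$, so Theorem 3(b) gives the matching upper bound. ∎

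## Appendix E. Proof of Theorem 3

*Parts (a) and (b).* Put $\Lambda_i=\sum_j\psi(w_j(x_i),P_{ij})$. Let $z\in K_i$ have witness $V$, with displacement $\Delta$ and slack $e$. Then $V_{ij}\le P_{ij}+b_j$, where
$$b_j=|\langle\Delta_i,x_j\rangle|+w_j(x_i)+F_{ij}+e_{ij}.$$
Lemma 2(i) gives $\sum_j\psi(b_j,P_{ij})\le4(H_i+\Lambda_i+\sum_jF_{ij}+t)$. By Lemma 2(iii) and Cauchy–Schwarz,
$$H_i\le2t+4\Big(t\big(H_i+\Lambda_i+\textstyle\sum_jF_{ij}+t\big)\Big)^{1/2},$$
and therefore
$$H_i^2\le Ct\Big(t+\Lambda_i+\sum_jF_{ij}\Big). \tag{18}$$

Choose $z_1,\dots,z_d\in K_j$ with determinant of maximal modulus. By Cramer's rule, every point of $K_j$ is a combination of them with coefficients in $[-1,1]$. So $w_j(x_i)\le\sum_l|\langle z_l,x_i\rangle|$, and Lemma 2(i) gives $\sum_i\psi(w_j(x_i),P_{ij})\le d^2H_j$. Hence $\sum_i\Lambda_i\le d^2\sum_jH_j$.

Let $\bar H^2=n^{-1}\sum_iH_i^2$. Averaging (18) and using $\sum_{i,j}F_{ij}=2n\tau$ gives $\bar H^2\le Ct(\tau+d^2\bar H)$. Since $d^4t\le\tau$, part (a) follows.

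For (b), Lemma 3 gives $\Lambda_i\le2\nu^2\theta_i\sum_jr_j\lesssim\sqrt{n\rho t}$, while $\sum_jF_{ij}\lesssim t$. Substitute these bounds in (18).

*Part (c).* Equip $\mathbb R^2\times\mathbb R^2$ with the form $\langle(a,b),(a',b')\rangle=a^Tb'+b^Ta'$, which has signature $(2,2)$. Left vertices have positions $\sqrt\rho\,(a,0)$ and right vertices have positions $\sqrt\rho\,(0,b)$, so the graph is bipartite.

Put $\beta=(n\rho)^{-1/2}$ and $s_1=(n\rho)^{-3/4}$. Vertices 1 and 2 are left vertices, with $a_1=(1,0)$ and $a_2=(1,s)$, where $s\in\{0,s_1\}$. Split the other vertices into four nearly equal groups:

- two left groups, with $a=(1,1)$ and $a=(1,2)$;
- a right group with $b=(1,1)$;
- a right group $\mathcal J$ with $b_j=(\beta\xi_j,1)$, where the $\xi_j$ are independent fair bits.

Every realization has degrees of order $n\rho$ and bounded $\kappa,\nu$.

*The two values of $s$ cannot be distinguished.* After averaging over $\xi$, the columns of $A$ indexed by right vertices are independent. For $j\in\mathcal J$, let $p_0,p_1$ be the laws of column $j$ without $A_{2j}$, given $\xi_j=0,1$. They do not depend on $s$. Given this part of the column, $A_{2j}$ is Bernoulli with mean $\rho(\beta\phi+s)$, where $\phi=p_1/(p_0+p_1)$. Moreover,
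$$\mathbb E\frac1\phi=\sum\frac{(p_0+p_1)^2}{2p_1}\le1+\sum\frac{p_0^2}{p_1}\le1+\exp(2\rho\beta+2n\rho\beta^2)\le C .$$
So column $j$ contributes at most $C\rho s_1^2/\beta$ to the Kullback–Leibler divergence of $s=s_1$ from $s=0$. Each other right column contributes at most $C\rho s_1^2$. The total is at most $Cn\rho s_1^2/\beta=C$. The error probabilities of any test therefore sum to at least $\frac12e^{-C}$ (Tsybakov, 2009, Lemma 2.6).

*A small loss would distinguish them.* Suppose that the errors $z_i=Q\hat x_i-x_i$ satisfy $\max_i\mathcal H_i(z_i)\le h$, where $1\le h\le n\rho$. We have $\sum_j|\langle z,x_j\rangle|\gtrsim n\sqrt\rho\,\|z\|_2$ for all $z$. So Lemma 2(iv) gives $\|z_i\|_2\lesssim\sqrt{h/n}$ for every $i$.

Except with probability $e^{-cn}$, at least a third of the vertices $j\in\mathcal J$ have $\xi_j=0$. They share one position and have $P_{1j},P_{2j}\le\rho s$. For these $j$ and $i\in\{1,2\}$, it follows that
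$$|\langle z_i,x_j\rangle|\lesssim h/n+\sqrt{\rho sh/n}.$$
The same bound holds when $\xi_j=1$, because $\beta\sqrt\rho\,\|z_i\|_2\lesssim h/n$. Thus, for any fixed $j\in\mathcal J$,
$$\langle\hat x_2-\hat x_1,\hat x_j\rangle=\rho s+O\big(h/n+\sqrt{\rho sh/n}\big).$$
The left side does not involve $Q$. Take $h=cn\rho s_1=c(n\rho)^{1/4}$ with $c$ small. Comparing the left side with $\rho s_1/2$ then identifies $s$. By the testing bound, the loss is at least $h$ with probability at least $c$, for some $s$ and some realization of $\xi$. ∎
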